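\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{The growth of convergence subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every orthonormal system contains a convergence subsystem $\{\varphi_{n_k}\}$. In 1985 Kashin asked how slowly $n_k$ can be made to grow, and conjectured the rate $k^{1+\varepsilon}$. We solve this problem for uniformly bounded systems, and more generally for systems bounded in $L^2\log^\beta L$ with $\beta>1$: a bound $n_k\le R_k$ can always be met if and only if $\liminf \log R_k/\log k>1$. In particular, this condition is necessary in the class of all systems, where only $R_k=o(k\log k)$ had been excluded. For an arbitrary system we reach the conjectured growth with the Weyl multiplier $(\log\log k)^5$. Whether that multiplier can be dropped is left open.
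\end{abstract}

\maketitle

\section{Introduction}

An orthonormal system $\{\varphi_n\}$ on $[0,1]$ is called a convergence system if $\sum a_n\varphi_n$ converges a.e.\ whenever $\sum a_n^2<\infty$. Menshov and Marcinkiewicz showed that every orthonormal system has a subsystem $\{\varphi_{n_k}\}$ with this property (see \cite{KS}), and Koml\'os \cite{Ko} that it can be chosen to keep the property under every rearrangement. These theorems say nothing about the size of $n_k$. Answering a question of Bennett, Kashin \cite{Ka} proved that one bound $n_k\le R_k$ serves for all systems. He posed the problem of finding the slowest possible growth of $R_k$, and conjectured that $R_k=k^{1+\varepsilon}$ suffices for each $\varepsilon>0$ (see also \cite{Ba}). Karagulyan \cite{Kar1} obtained $R_k=\lambda^k$ for every $\lambda>1$, and Bareladze \cite{Ba} showed that $R_k=o(k\log k)$ is impossible. To our knowledge these are the best published bounds. Dense subsystems of finite systems bounded in $L^p$, $p>2$, are better understood; see \cite{Bo1,KL,Li,Ta}.

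Our starting point is the way in which Tantrawan, Leung and Gao \cite[Theorem 2.7]{TLG} dominate Ces\`aro means. Using \cite{AKS}, they write a subsequence as a martingale difference sequence plus a summable perturbation, and then control the maximal function by a square function. Applied to the functions $\varphi_n$, this scheme needs a very sparse subsequence. We apply it to the \emph{coefficients}. On a random set of polynomial density, the worst coefficient sequence, after thinning and removal of a small part, is a martingale difference sequence plus a small drift.

We use the following terminology.

\begin{definition}
Let $\{R_k\}$ be a sequence of positive numbers.
\begin{enumerate}[$(1)$]
\item An \emph{unconditional convergence system} is a system all of whose rearrangements are convergence systems.
\item $\{R_k\}$ is \emph{admissible} for a class of orthonormal systems if each member of the class has a convergence subsystem $\{\varphi_{n_k}\}$, $n_1<n_2<\cdots$, with $n_k\le R_k$ for all large $k$.
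\item $\{\varphi_n\}$ is \emph{bounded in} $L^2\log^\beta L$ if $\sup_n\int_0^1\varphi_n^2\log^\beta(e+|\varphi_n|)<\infty$.
\end{enumerate}
\end{definition}

\begin{remark}
\begin{enumerate}
\item For $N$ orthonormal functions bounded in $L^p$, $p>2$, a subsystem of $N^{1-\varepsilon}$ functions with bounded maximal operator is already provided by the selection theorems of Bourgain \cite{Bo1} and Talagrand \cite{Ta}. The upper bounds below need either a logarithmic moment condition or none.
\item We determine the admissible sequences completely for uniformly bounded systems and for systems bounded in $L^2\log^\beta L$, $\beta>1$. For the class of all systems we show that Kashin's rate cannot be improved, but we prove his conjecture only up to a power of $\log\log k$.
\end{enumerate}
\end{remark}

Section 2 develops the martingale approximation for an arbitrary orthonormal system (Theorem \ref{approx}). Section 3 shows that, in the two classes just named, $\{R_k\}$ is admissible exactly when $\liminf\log R_k/\log k>1$ (Theorem \ref{main}). Necessity comes from a single rearrangement of the Walsh system (Proposition \ref{lower}). Section 4 removes the moment condition. Every orthonormal system has a subsystem with $n_k\le k^{1+\varepsilon}$ whose series converge a.e.\ in every order as soon as $\sum a_k^2(\log\log k)^5<\infty$ (Theorem \ref{weyl}).

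\subsection{Notation and standard facts}
All functions are real valued. The letter $C$ denotes constants that may depend on the parameters $\gamma$, $\varepsilon$, $\beta$ and on the bound in $L^2\log^\beta L$, but on nothing else. For a finite set $S$ of indices and $p\in\{1,2\}$, let $A_p(S)$ be the least constant such that
\[
\Big\|\max_{m\le r}\Big|\sum_{k\le m}a_k\varphi_{n_k}\Big|\Big\|_p\le A_p(S)\Big(\sum_{k\le r}a_k^2\Big)^{1/2}
\]
for all distinct $n_1,\dots,n_r\in S$, \emph{in any order}, and all real $a_k$.

Let $\mathcal D_j$ be the family of dyadic subintervals of $[0,1)$ of length $2^{-j}$. For a continuous function $F$ of $t\in[0,1]$ with $F(0)=0$, write $F(J)$ for its increment over an interval $J$, and put $F^*=\sup_t|F(t)|$. Binary expansion of $t$ gives
\begin{equation}\label{chain1}
F^*\le\max_{t\in2^{-l}\mathbb Z}|F(t)|+\sum_{j>l}\max_{J\in\mathcal D_j}|F(J)|.
\end{equation}
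If $F$ is linear on each member of $\mathcal D_l$, it gives
\begin{equation}\label{chain2}
F^*\le\sum_{j\le l}\max_{J\in\mathcal D_j}|F(J)|.
\end{equation}

For a finite martingale difference sequence $\{d_i\}$ with filtration $\{\mathcal F_i\}$, and for random variables $z_i\ge0$, we have (see \cite{Bu})
\begin{equation}\label{burk}
\E\Big(\sum d_i\Big)^4\le C\,\E\Big(\sum d_i^2\Big)^2,\qquad
\Big\|\sum\E(z_i|\mathcal F_{i-1})\Big\|_2\le2\Big\|\sum z_i\Big\|_2 .
\end{equation}
We also need a self-normalized inequality, essentially from \cite{BT}.

\begin{lemma}\label{self}
Let $M=\sum d_i$, and let $V$ be a random variable with $\sum\big(d_i^2+\E(d_i^2|\mathcal F_{i-1})\big)\le3V$. For $y,w,L>0$ and $0<w_0\le w_1$,
\begin{enumerate}[$(1)$]
\item $\Pp(|M|\ge y,\ V\le w)\le2e^{-y^2/6w}$;
\item $\Pp\big(|M|\ge4\sqrt{L(V+w_0)},\ V\le w_1\big)\le2\big(2+\log_2(w_1/w_0)\big)e^{-L}$.
\end{enumerate}
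\end{lemma}

\begin{proof}
Since $e^{z-z^2/2}\le1+z+z^2/2$ for all real $z$, successive conditioning gives $\E\exp(\lambda M-\frac32\lambda^2V)\le1$. Taking $\lambda=\pm y/3w$ proves (1). For (2), apply (1) on each event $2^jw_0\le V+w_0<2^{j+1}w_0$, with $y^2=16L2^jw_0$ and $w=2^{j+1}w_0$.
\end{proof}

Finally, let $G=\mathbb F_2^r$, $d\ge1$ and $q=2^d$. For functions $f_v$ on $G$ indexed by $v\in\{0,1\}^d$, let $\langle f_v\rangle$ be the average of $\prod_vf_v(x+v_1h_1+\dots+v_dh_d)$ over $x,h_1,\dots,h_d\in G$. The Gowers norm $\|f\|_{U^d}$ is the $q$th root of this average when all $f_v$ equal $f$. It is at least the modulus of the mean of $f$, and
\begin{equation}\label{gcs}
|\langle f_v\rangle|\le\prod_v\|f_v\|_{U^d}\le\frac1q\sum_v\|f_v\|_{U^d}^q ;
\end{equation}
see \cite[Section 11.1]{TV}.

\section{Random subsystems -- general results}

Throughout this section $\{\varphi_n\}$ is an arbitrary orthonormal system and $p\in\{1,2\}$. We first encode coefficients and orderings with few bits.

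A \emph{label} of $n$ is a pair $\kappa=(\sigma,I)$, where $\sigma=\pm1$ and $I$ is a dyadic interval with $|I|\ge n^{-4}$. There are at most $4n^4$ labels of $n$. To a label we attach the function
\[
g_\kappa(t)=\sigma|I|^{-1/2}\,\big|I\cap[0,t]\big|,
\]
which moves linearly from $0$ to $\sigma|I|^{1/2}$ as $t$ crosses $I$. A \emph{configuration} on a finite set $S$ consists of a set $T\subseteq S$ and labels $\kappa_n=(\sigma_n,I_n)$, $n\in T$, with pairwise disjoint intervals. For real $c_n$, the function $(\sum_Tc_ng_{\kappa_n}\varphi_n)^*$ is the maximal partial sum of $\sum_Tc_n\sigma_n|I_n|^{1/2}\varphi_n$, taken in the order of the intervals. Hence
\begin{equation}\label{sub}
\Big\|\Big(\sum_{n\in T}c_ng_{\kappa_n}\varphi_n\Big)^*\Big\|_p\le A_p(S)\Big(\sum_{n\in T}c_n^2|I_n|\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{extremal}
Every finite set $S$ carries a configuration for which $F=\sum_{n\in T}g_{\kappa_n}\varphi_n$ satisfies $A_p(S)\le2\|F^*\|_p+4$.
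\end{lemma}

\begin{proof}
Take $n_1,\dots,n_r$ and a unit vector $\{a_k\}$ attaining $A_p(S)$. Deleting the terms with $|a_k|<2n_k^{-2}$ changes the norm of the maximal partial sum by at most $4$. Lay out consecutive intervals of lengths $a_k^2$ in $[0,1)$. For each remaining $k$, the $k$th interval contains a dyadic interval $I_{n_k}$ with $|I_{n_k}|\ge a_k^2/4\ge n_k^{-4}$. The remaining coefficient vector is a convex combination of vectors $\{\pm2|I_{n_k}|^{1/2}\}$, so some choice of signs works.
\end{proof}

Fix $\gamma\in(0,1)$ and put $\theta=10^{-5}\gamma$. Let $\mathcal N$ be a finite set of integers, all larger than a sufficiently large constant $n_0(\gamma)$. Let $S\subseteq\mathcal N$ contain each $n$ independently with probability $n^{-\gamma}$. For each value of $S$, fix a configuration as in Lemma \ref{extremal}. Thus $T$ and the $\kappa_n$ are now random.

The \emph{stage} of a label $\kappa=(\sigma,I)$ of $n$ is the integer $s=s(n,\kappa)$ such that
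\begin{equation}\label{stage}
2^{-s-1}\log n<|I|\le2^{-s}\log n .
\end{equation}
The labels of a given $n$ have at most $7\log n$ different stages. Let $s_0$ and $s_1$ be the least and the greatest stage of a label of an element of $\mathcal N$. Note that $s_0$ is large when $n_0$ is. For $n\in T$ write $s_n=s(n,\kappa_n)$.

Let $\xi_n\in\{0,1\}$ have mean $\theta$, and let $U_n$ be uniform on $[0,1]$. All these variables are taken independent of each other and of $S$. For a label $\kappa$ of $n$ with stage $s'$, put
\[
\rho_s(n,\kappa)=\theta\,2^{s-s'}(1+s'-s)^{-2}\quad\text{if }s\le s',
\]
and $\rho_s(n,\kappa)=0$ if $s>s'$. Define
\begin{align*}
P_s&=\{(n,\kappa_n):n\in T,\ s_n=s,\ \xi_n=1\},\\
H_s&=\{(n,\kappa_n):n\in T,\ U_n<\rho_s(n,\kappa_n)\}.
\end{align*}
The sets $P_s$ form the thinned configuration. The sets $H_s$ give advance information on later stages, and are exploited only in Section 4.

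We uncover these objects in a fixed order. The family $U=\{U_n\}$ is known from the outset. For $s=s_0,\dots,s_1$ in turn, we first uncover $H_s$ and then run through $n\in\mathcal N$ in increasing order. At step $(s,n)$ we uncover $Z_{s,n}$, which is $\kappa_n$ if $(n,\kappa_n)\in P_s$ and is an empty label $0$ otherwise. Let $\E_{s,n}$ be the conditional expectation given everything uncovered before step $(s,n)$.

Let $u_{s,n}$ be the length of the interval of $Z_{s,n}$, with $u_{s,n}=0$ for the empty label, and put $\bar u_{s,n}=\E_{s,n}u_{s,n}$. Then $\sum u_{s,n}\le1$ and $\E\sum\bar u_{s,n}\le1$. Put
\[
\pi_{s,n}=\E_{s,n}\one_{\{Z_{s,n}\ne0\}},\qquad \mathcal E_s=\{n\in\mathcal N:\pi_{s,n}>n^{-\gamma/2}\}.
\]
The event $\{n\in\mathcal E_s\}$ is decided before step $(s,n)$. With $g_0=0$, define
\[
X_{s,n}=\one_{\{n\notin\mathcal E_s\}}\,g_{Z_{s,n}},\qquad Y_{s,n}=\E_{s,n}X_{s,n},\qquad D_{s,n}=X_{s,n}-Y_{s,n}.
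\]
The \emph{martingale} and the \emph{drift} are
\[
M(t,x)=\sum_{s,n}D_{s,n}(t)\varphi_n(x),\qquad B(t,x)=\sum_{s,n}Y_{s,n}(t)\varphi_n(x).
\]

The next lemma says that little is lost by discarding $\mathcal E_s$. It rests on the principle that a short description cannot locate many points of a random set. Arguments of this kind go back to \cite{Bo1}; see \cite{BIK1,BIK2,PP} for recent relatives.

\begin{lemma}\label{exceptional}
For $n\in T$ put $b_n=\Pp(n\in\mathcal E_{s_n}\,|\,S)$, and let $b=\sum_{n\in T}b_n|I_n|$. Then $\E b\le1/200$.
\end{lemma}

\begin{proof}
For a set of indices, labelled or not, let $c(\cdot)$ be the sum of $\log n$ over its members. Let $h_s$ be the record $(H_{s'},P_{s'})_{s_0\le s'\le s}$, and let $c(h_s)$ be the sum of $c$ over the sets in it. There is a deterministic map $\mathcal E$ such that $\mathcal E_s=\mathcal E(U,h_s)$.

The sum of $e^{-7c(\cdot)}$ over all labelled sets is at most $\prod_{n>n_0}(1+4n^{-3})\le e^{1/2}$. Hence $\sum_he^{-7c(h)}\le e^s$, where $h$ runs over the possible values of $h_s$. For a fixed set $E\subseteq\mathcal N$,
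\[
\E\exp\Big(\frac\gamma2c(S\cap E)-\sum_{n\in E}n^{-\gamma/2}\Big)\le\prod_{n\in E}(1+n^{-\gamma/2})e^{-n^{-\gamma/2}}\le1 .
\]
Apply this to $E=\mathcal E(U,h)$ for each fixed $h$, recalling that $U$ is independent of $S$. Summing over $h$ gives
\[
\E\exp\Big(\frac\gamma2c(S\cap\mathcal E_s)-\sum_{n\in\mathcal E_s}n^{-\gamma/2}-7c(h_s)\Big)\le e^s .
\]
Moreover, $\E\sum_{n\in\mathcal E_s}n^{-\gamma/2}\le\E\sum_n\pi_{s,n}=\E|P_s|\le\E c(h_s)$. By Jensen's inequality,
\begin{equation}\label{cost}
\frac\gamma2\,\E c(S\cap\mathcal E_s)\le8\,\E c(h_s)+s .
\end{equation}

By \eqref{stage}, $\sum_{n\in T}2^{-s_n}\log n\le2$. It follows that
\[
\sum_s2^{-s}\E c(P_s)\le2\theta,\qquad \sum_s2^{-s}\E c(H_s)\le2\theta\sum_{j\ge1}j^{-2}\le4\theta,
\]
and so $\sum_s2^{-s}\E c(h_s)\le12\theta$. Using \eqref{stage} again, and then \eqref{cost}, we get
\[
\E b\le\sum_s2^{-s}\E c(S\cap\mathcal E_s)\le\frac2\gamma\Big(96\theta+\sum_{s\ge s_0}s2^{-s}\Big).
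\]
This is at most $1/200$ when $n_0$ is large.
\end{proof}

\begin{lemma}\label{drift}
$\E\|B^*\|_2\le C$.
\end{lemma}

\begin{proof}
Let $\operatorname{var}$ denote total variation in $t$. By the conditional Cauchy--Schwarz inequality,
\[
\operatorname{var}Y_{s,n}\le\one_{\{n\notin\mathcal E_s\}}(\pi_{s,n}\bar u_{s,n})^{1/2}\le n^{-\gamma/4}\bar u_{s,n}^{1/2}.
\]
Thus $y_n=\sum_sY_{s,n}$ satisfies $(\operatorname{var}y_n)^2\le7n^{-\gamma/2}\log n\sum_s\bar u_{s,n}$.

Let $B_j=\sum_{2^j\le n<2^{j+1}}y_n\varphi_n$. It is linear in $t$ on each member of $\mathcal D_{4j+4}$. By orthonormality, for every $l$,
\[
\sum_{J\in\mathcal D_l}\|B_j(J)\|_2^2\le\sum_{2^j\le n<2^{j+1}}(\operatorname{var}y_n)^2\le7(j+1)2^{-j\gamma/2}\sum_{s,n}\bar u_{s,n}.
\]
Now \eqref{chain2} gives $\E\|B_j^*\|_2\le C(j+1)^{3/2}2^{-j\gamma/4}$, which is summable in $j$.
\end{proof}

\begin{theorem}\label{approx}
With probability at least $3/4$,
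\[
A_p(S)\le C\big(1+\E\|M^*\|_p\big).
\]
\end{theorem}

\begin{proof}
Fix $S$ and $n\in T$. What is uncovered before step $(s_n,n)$ is a function of $U$ and of the $\xi_m$ with $m\ne n$. So, given $S$, the event $\{n\in\mathcal E_{s_n}\}$ is independent of $\xi_n$. Therefore $\E(X_{s_n,n}|S)=\theta(1-b_n)g_{\kappa_n}$, while all other $X_{s,n}$ vanish. The function $F$ of Lemma \ref{extremal} thus splits as
\[
F=\theta^{-1}\E(M+B\,|\,S)+\sum_{n\in T}b_ng_{\kappa_n}\varphi_n .
\]
By Lemma \ref{extremal} and \eqref{sub},
\[
A_p(S)\le2\theta^{-1}\E\big(\|M^*\|_p+\|B^*\|_p\,\big|\,S\big)+2b^{1/2}A_p(S)+4 .
\]
By Lemma \ref{exceptional}, $b\le1/16$ with probability at least $0.9$. In that case the term $2b^{1/2}A_p(S)$ can be absorbed on the left. Also with probability at least $0.9$, the conditional expectation is at most $10$ times its mean. Lemma \ref{drift} finishes the proof.
\end{proof}

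We shall estimate $M$ by cutting the functions $\varphi_n$ into pieces. For a non-random array $f=\{f_{s,n}\}$ of functions, put
\[
M_f(t,x)=\sum_{s,n}D_{s,n}(t)f_{s,n}(x),\qquad V_f(x)=\sum_{s,n}(u_{s,n}+\bar u_{s,n})f_{s,n}(x)^2 .
\]
Since $X_{s,n}(t)^2\le u_{s,n}$, we have $D_{s,n}(t)^2+\E_{s,n}D_{s,n}(t)^2\le3(u_{s,n}+\bar u_{s,n})$. Hence, for fixed $x$ and $t$, Lemma \ref{self} applies to $M_f(t,x)$ with $V=V_f(x)$. This remains true for a random $t$ that is known before the first step at which $f_{s,n}\neq0$.

\section{Characterization for bounded systems}

This section solves Kashin's problem for uniformly bounded systems and for the wider classes $L^2\log^\beta L$.

\begin{theorem}\label{main}
Let $\beta>1$. For a sequence $\{R_k\}$ of positive numbers, the following are equivalent.
\begin{enumerate}[$(1)$]
\item Every orthonormal system bounded in $L^2\log^\beta L$ has an unconditional convergence subsystem with $n_k\le R_k$ for all large $k$.
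\item $\{R_k\}$ is admissible for the uniformly bounded orthonormal systems.
\item $\liminf_k\log R_k/\log k>1$.
\end{enumerate}
\end{theorem}

Clearly $(1)\implies(2)$. We begin with $(3)\implies(1)$, in the notation of Section 2. The factor $\sqrt{\log\Gamma}$ below has the same origin as Karagulyan's bound for non-overlapping Haar polynomials \cite{Kar2}.

\begin{lemma}\label{bounded}
Let $\Gamma\ge e$. If $|f_{s,n}|\le\Gamma$ and $\|f_{s,n}\|_2\le\eta$ for all $s,n$, then
\[
\big(\E\|M_f^*\|_2^2\big)^{1/2}\le C\big(\eta\sqrt{\log\Gamma}+\Gamma^{-1}\big).
\]
\end{lemma}

\begin{proof}
Norms in this proof refer to the product measure $\mathrm dx\,\mathrm d\Pp$. For any interval $J$,
\[
\sum_{s,n}X_{s,n}(J)^2\le\sum_{n\in T}|I_n\cap J|\le|J| .
\]
Also $D_{s,n}(J)^2\le2X_{s,n}(J)^2+2\E_{s,n}X_{s,n}(J)^2$. By \eqref{burk},
\begin{equation}\label{four}
\|M_f(J)\|_4^4\le C\Gamma^4|J|^2 .
\end{equation}
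Apply \eqref{chain1} with $l=\lceil8\log_2\Gamma\rceil$. By \eqref{four}, the sum over $j>l$ has $L^4$-norm at most $C\Gamma\sum_{j>l}2^{-j/4}\le C\Gamma^{-1}$. The remaining term $G=\max_{t\in2^{-l}\mathbb Z}|M_f(t)|$ satisfies $\|G\|_4\le C\Gamma^3$.

We have $\E V_f(x)\le2\Gamma^2$ for each $x$. Use Lemma \ref{self}(2) with $L=30\log\Gamma$, $w_0=\Gamma^{-4}$ and $w_1=\Gamma^{18}$, at each of the $2^l\le2\Gamma^8$ nonzero grid points. It shows that
\[
G^2\le16L(V_f+\Gamma^{-4})
\]
outside a set of measure at most $C\Gamma^{-16}$. By H\"older's inequality, that set contributes at most $C\Gamma^3\Gamma^{-4}$ to $\|G\|_2$. Since $\E\int V_f\le2\eta^2$, the lemma follows.
\end{proof}

\begin{proposition}\label{upper}
Let $\beta>1$ and $\varepsilon>0$. Every orthonormal system bounded in $L^2\log^\beta L$ has a subsystem with $n_k\le k^{1+\varepsilon}$ for large $k$ such that $A_2(\{n_1,\dots,n_r\})\le C$ for all $r$. Such a subsystem is an unconditional convergence system.
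\end{proposition}

\begin{proof}
Choose $\gamma$ with $1/(1-\gamma)<1+\varepsilon$. Put $\Gamma_j=\exp(2^j)$. Let $f_n^0$ be the part of $\varphi_n$ where $|\varphi_n|\le\Gamma_0$. For $j\ge1$, let $f_n^j$ be the part where $\Gamma_{j-1}<|\varphi_n|\le\Gamma_j$. Then $\|f^j_n\|_2\le C2^{-\beta j/2}$. By Lemma \ref{bounded}, for every finite $\mathcal N$,
\[
\E\|M^*\|_2\le C\sum_{j\ge0}\big(2^{(1-\beta)j/2}+\Gamma_j^{-1}\big)\le C .
\]

Now let $S$ contain each $n>n_0$ independently with probability $n^{-\gamma}$. By Theorem \ref{approx}, the events $\{A_2(S\cap[1,N])\le C\}$ have probability at least $3/4$. They decrease in $N$, so the same is true of their intersection. By the strong law of large numbers, $|S\cap[1,N]|\sim N^{1-\gamma}/(1-\gamma)$ almost surely. A set $S$ with both properties gives the required subsystem.

For any rearrangement and any square summable coefficients, apply the maximal inequality to the tails of the series. The a.e.\ Cauchy criterion follows.
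\end{proof}

We turn to $(2)\implies(3)$. One system defeats all slowly growing bounds at once.

\begin{proposition}\label{lower}
There is a rearrangement $\{\varphi_n\}$ of the Walsh system with the following property. Whenever $n_1<n_2<\cdots$ and $\liminf_k\log n_k/\log k=1$, some series $\sum a_k\varphi_{n_k}$ with $\sum a_k^2<\infty$ diverges at every point of $[0,1)$.
\end{proposition}

The plan is to find one badly ordered finite pattern inside every large set of characters. Lewko \cite{Le} uses a plan of this type, with Szemer\'edi's theorem, for Kolmogorov's rearrangement problem. Here the sets have polynomially small density, and we use cubes. The pattern is the classical rearrangement of the Haar system due to Ul'yanov and Olevskii (see \cite{KS}).

\begin{lemma}\label{pattern}
For each integer $D\ge1$ there are $d\geq 1$, an ordering of $\{0,1\}^d$, and numbers $c_v$ with $\sum c_v^2=D$, such that for every $z\in\{\pm1\}^d$ some partial sum of $\sum_vc_v\prod_iz_i^{v_i}$ has modulus at least $D/3$.
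\end{lemma}

\begin{proof}
Take one variable $z_\alpha$ for each word $\alpha$ of length less than $D$ in the letters $\pm1$. Put
\[
\psi_\alpha=z_\alpha\prod_{\alpha'}\frac{1+\epsilon(\alpha',\alpha)z_{\alpha'}}2 ,
\]
where $\alpha'$ runs over the proper prefixes of $\alpha$ and $\epsilon(\alpha',\alpha)$ is the letter of $\alpha$ that follows $\alpha'$. The longest word occurring in any monomial of $\psi_\alpha$ is $\alpha$. So different $\psi_\alpha$ share no monomial.

Each $z$ determines a path: start at the empty word, and pass from $\alpha$ to the word obtained by appending $z_\alpha$. We have $\psi_\alpha(z)=z_\alpha$ for the $D$ words $\alpha$ of length less than $D$ on this path, and $\psi_\alpha(z)=0$ for all others. Hence the coefficients $c_v$ of $\sum_\alpha\psi_\alpha$ satisfy $\sum c_v^2=D$.

Order the words so that the extensions of $\alpha$ by $-1$ precede $\alpha$ and the extensions by $+1$ follow it. Order the monomials accordingly, placing those with zero coefficient last. On the path, the words with $z_\alpha=1$ all precede those with $z_\alpha=-1$. If there are $k$ of the former, then both $k$ and $2k-D$ are partial sums. One of them has modulus at least $D/3$.
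\end{proof}

Let $\mathbb F_2^r$ and $\{0,1\}^d$ be linearly ordered. We say that $S\subseteq\mathbb F_2^r$ \emph{contains a copy} of the given ordering of $\{0,1\}^d$ if some map $v\mapsto x+v_1h_1+\dots+v_dh_d$ is strictly increasing and takes values in $S$.

\begin{lemma}\label{cubes}
The groups $\mathbb F_2^r$ can be ordered so that the following holds. For each $d$ there is $\varepsilon_d>0$ such that, for all large $r$, every $S\subseteq\mathbb F_2^r$ with $|S|\ge2^{(1-\varepsilon_d)r}$ contains a copy of every ordering of $\{0,1\}^d$.
\end{lemma}

\begin{proof}
Fix $r$. Let $\tau(x)$, $x\in\mathbb F_2^r$, be independent and uniform on $[0,1)$, and order the group by $\tau$. For an interval $J$ put $\nu_J=|J|^{-1}\one_{\{\tau\in J\}}$. For $1\le d\le r$, put $q=2^d$ and $m=\lfloor(r-d)/dq\rfloor$. Let $\Phi_d$ be the average of $\|\nu_J\|_{U^d}^q$ over the $q$-adic intervals $J$ of length $q^{-m}$.

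If $h_1,\dots,h_d$ are linearly independent, the product in the definition of $\|\nu_J\|^q_{U^d}$ has expectation $1$. The other tuples form a proportion at most $2^{d-r}$, and for them the product is at most $q^{mq}\le2^{r-d}$. Hence $\E\Phi_d\le2$. We may therefore fix an injective $\tau$ with $\sum_{d\le r}2^{-d}\Phi_d\le2$. Then $\Phi_d\le2q$ for every $d\le r$.

Suppose that $S$ contains no copy of the ordering given by a bijection $\chi:\{0,1\}^d\to\{1,\dots,q\}$. Put $f_J=\one_S\nu_J$. If $J_1,\dots,J_q$ are the $q$-adic children of $J$, from left to right, then $f_J=q^{-1}\sum_if_{J_i}$. Thus
\[
\|f_J\|_{U^d}^q=q^{-q}\sum_{\chi'}\langle f_{J_{\chi'(v)}}\rangle ,
\]
where $\chi'$ runs over all maps $\{0,1\}^d\to\{1,\dots,q\}$. The term with $\chi'=\chi$ vanishes. Bound each of the other terms by the right side of \eqref{gcs}. Let $\mu$ be the average of $\|f_{J_i}\|_{U^d}^q$ over $i$. The bounds for all $\chi'$ add up to $q^q\mu$, and the one for $\chi$ equals $\mu$. Therefore
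\[
\|f_J\|_{U^d}^q\le(1-q^{-q})\mu .
\]
Iterating $m$ times from $J=[0,1)$, and using $0\le f_J\le\nu_J$ at the end, we obtain
\[
\big(2^{-r}|S|\big)^q\le\|\one_S\|_{U^d}^q\le(1-q^{-q})^m\Phi_d\le2q(1-q^{-q})^m .
\]
For fixed $d$, the number $m$ grows linearly in $r$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $\{w_j\}_{j\ge0}$ be the Walsh system in Paley's order. Identify $\{0,\dots,2^r-1\}$ with $\mathbb F_2^r$ by binary expansion, so that $w_xw_y=w_{x+y}$. Put $\varphi_1=w_0$. In the $r$th block $2^r<n\le2^{r+1}$, list the functions $w_{2^r}w_x$, $x\in\mathbb F_2^r$, in the order given by Lemma \ref{cubes}.

Suppose that $\liminf\log n_k/\log k=1$. For each $\varepsilon\in(0,1)$, there are infinitely many $r$ for which the $r$th block contains at least $2^{(1-\varepsilon)r}$ of the $n_k$. Indeed, otherwise $k=O(n_k^{1-\varepsilon})$.

Given $D$, take $d$ and the ordering of Lemma \ref{pattern}. By Lemma \ref{cubes}, in arbitrarily late blocks the subsystem contains functions
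\[
w_{2^r}w_x\prod_iw_{h_i}^{v_i},\qquad v\in\{0,1\}^d,
\]
arranged in that order. Give them the coefficients $c_v/D$. The resulting polynomial has squared norm $1/D$. At every point it has a partial sum of modulus at least $1/3$. Do this for $D=2,4,8,\dots$ in successive blocks and add the polynomials. The coefficients are square summable, and the Cauchy criterion fails everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (3) holds, then $R_k\ge k^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $k$, and Proposition \ref{upper} gives (1). If (3) fails and $n_k\le R_k$ for large $k$, then $\liminf\log n_k/\log k=1$, because $n_k\geq k$. So Proposition \ref{lower} shows that (2) fails.
\end{proof}

In particular, the rate in Kashin's conjecture cannot be improved.

\begin{corollary}
If $\{R_k\}$ is admissible for the class of all orthonormal systems, then there is $\varepsilon>0$ such that $R_k\ge k^{1+\varepsilon}$ for all large $k$.
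\end{corollary}

\section{Arbitrary orthonormal systems}

For a whole orthonormal system, the Rademacher--Menshov factor $\log N$ cannot be improved \cite{KS}. We show that on a subsystem of the size predicted by Kashin it drops to a power of $\log\log N$, in every order and with no moment condition. This may be compared with Bourgain's $\log\log N$ bound for a suitable rearrangement of a uniformly bounded system \cite{Bo2}.

\begin{theorem}\label{finite}
Let $\varepsilon\in(0,1)$, and let $N$ be large in terms of $\varepsilon$. For every orthonormal system there is a set $S\subseteq[N,2N)$ with $|S|\ge N^{1-\varepsilon}$ and $A_1(S)\le C(\log\log N)^{3/2}$.
\end{theorem}

We use the construction of Section 2 with $p=1$, $\gamma=\varepsilon/2$ and a set $\mathcal N\subseteq[N,2N)$. Put $\Lambda=\log N$ and $\ell=\log\Lambda$. Let $K$ be the integer with $\Lambda^{14}\le2^K<2\Lambda^{14}$. For large $N$ we have $s_0<K$ and $s_1\le7\Lambda$.

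\subsection{Use of the advance information}
The sets $H_s$ tell us, before the martingale runs, roughly where its jumps at a given point $x$ will fall. This reduces the supremum over $t$ to a power of $\Lambda$ many values of $t$.

\begin{lemma}\label{piece}
Let $\mathcal S$ be an interval of stages with least element $s_*$, and let $|f_n|\le|\varphi_n|$. Put $f_{s,n}=f_n$ for $s\in\mathcal S$ and $f_{s,n}=0$ otherwise. Assume one of the following.
\begin{enumerate}[$(a)$]
\item $\mathcal S=\{s_*\}$, and $|\{f_n\ne0\}|\le2^{2K-s_*-1}$ for all $n$.
\item $f_n^2\le2^{s_*-K}$ for all $n$.
\end{enumerate}
Then $\E\|M_f^*\|_1\le C\big(\ell\,\E\int V_f\big)^{1/2}+C\Lambda^{-4}$.
\end{lemma}

\begin{proof}
Fix $x$. Give a label $\kappa=(\sigma,I)$ of $n$ with stage in $\mathcal S$ the weight
\[
\omega(n,\kappa)=\theta\one_{\{f_n(x)\ne0\}}\ \text{ in case }(a),\qquad
\omega(n,\kappa)=\Lambda^{10}|I|f_n(x)^2\ \text{ in case }(b).
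\]
All other labels, including the empty one, get weight $0$. In both cases
\[
\omega(n,\kappa)\le\rho_{s_*}(n,\kappa)\le1 .
\]
This is clear in case $(a)$. In case $(b)$, for a label of stage $s\in\mathcal S$, \eqref{stage} gives $\omega\le2\Lambda^{-3}2^{s_*-s}$, whereas $\rho_{s_*}\ge\theta(8\Lambda)^{-2}2^{s_*-s}$.

The total weight $W=\sum_{n\in T}\omega(n,\kappa_n)$ satisfies $\int W\,\mathrm dx\le\Lambda^{30}$. In case $(b)$ this is immediate. In case $(a)$ it holds because at most $2^{s_*+1}$ members of $T$ have stage $s_*$.

Let $\Sigma=\{n\in T:U_n<\omega(n,\kappa_n)\}$. This set and its labels are determined by $U$ and $H_{s_*}$. So they are known before any step that contributes to $M_f$. The endpoints of the intervals $I_n$, $n\in\Sigma$, divide $[0,1]$ into at most $2|\Sigma|+1$ \emph{cells}. Every $I_n$, $n\in T$, lies in a single cell.

For a cell $J$, let $\one^J_{s,n}$ be the indicator of the event that $Z_{s,n}\ne0$ and its interval lies in $J$. Off this event, $X_{s,n}$ is constant on $J$. For $s\in\mathcal S$ put
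\[
\omega^J_{s,n}=\omega(n,Z_{s,n})\one^J_{s,n},\qquad\bar\omega^J_{s,n}=\E_{s,n}\omega^J_{s,n}.
\]
Let $L=60\ell$. We claim that the following hold outside a set of $\mathrm dx\,\mathrm d\Pp$-measure at most $C\Lambda^{-10}$.
\begin{enumerate}[(i)]
\item $W\le\Lambda^{40}$, $|\Sigma|\le\Lambda^{40}$ and $V_f\le\Lambda^{10}$.
\item $\sum_{s,n}(\omega^J_{s,n}+\bar\omega^J_{s,n})\le9L$ for every cell $J$.
\item $|M_f(t)|\le4\sqrt{L(V_f+\Lambda^{-10})}$ at every endpoint $t$ of a cell.
\end{enumerate}

Item (i) follows from Markov's inequality, since $\E|\Sigma|=\E W$ and $\E\int V_f\le2$. Given (i), there are at most $3\Lambda^{40}$ cells. Numbering them from the left, we get (iii) from Lemma \ref{self}(2) and a union bound, as $e^{-L}=\Lambda^{-60}$.

For (ii), condition on $S$ and list $T$ in the order of the intervals. Cut the list into consecutive groups of weight between $L$ and $L+1$, and one last lighter group. There are at most $W$ full groups, and each misses $\Sigma$ with probability at most $e^{-L}$. If none does, then the members of $T$ in any cell meet at most two groups. Hence $\sum\omega^J_{s,n}\le2(L+1)$ for all $J$. Next, $e^{-z}\le1-z/2$ on $[0,1]$. So, for the cell with a given number,
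\[
\E\exp\sum_{s,n}\big(\tfrac12\bar\omega^J_{s,n}-\omega^J_{s,n}\big)\le1 .
\]
Thus $\sum\bar\omega^J_{s,n}\le2\sum\omega^J_{s,n}+2L$ except with probability $e^{-L}$. A union bound over the cells completes the proof of the claim.

It remains to control $M_f$ inside the cells. In case $(a)$, the total variation of $M_f$ on $J$ is at most
\[
\sum_{s,n}|f_{s,n}|\Big(u_{s,n}^{1/2}\one^J_{s,n}+\E_{s,n}\big(u_{s,n}^{1/2}\one^J_{s,n}\big)\Big)
\le V_f^{1/2}\Big(\theta^{-1}\sum_{s,n}(\omega^J_{s,n}+\bar\omega^J_{s,n})\Big)^{1/2},
\]
by the Cauchy--Schwarz inequality. By (ii), this is at most $C\sqrt{\ell V_f}$.

In case $(b)$, fix $t$ and let $J$ be the cell containing it, with left endpoint $t'$. Lemma \ref{self}(1) applies to $M_f(t)-M_f(t')$ with
\[
V=\Lambda^{-10}\sum_{s,n}(\omega^J_{s,n}+\bar\omega^J_{s,n}).
\]
So the probability that (ii) holds and $|M_f(t)-M_f(t')|>\Lambda^{-4}$ is at most $2\exp(-\Lambda^2/54L)$. The function $M_f$ is linear between the points of a fixed dyadic grid of at most $CN^4$ points. By a union bound, $|M_f(t)-M_f(t')|\le\Lambda^{-4}$ for all $t$, outside a further set of measure at most $\Lambda^{-10}$.

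In both cases, then,
\[
M_f^*\le C\sqrt{\ell V_f}+C\Lambda^{-4}
\]
outside a set of measure at most $C\Lambda^{-10}$. Martingale differences are orthogonal, so for every $j$,
\[
\sum_{J\in\mathcal D_j}\E\|M_f(J)\|_2^2\le\sum_{J\in\mathcal D_j}\E\sum_{s,n}X_{s,n}(J)^2\le1 .
\]
By \eqref{chain2}, $(\E\|M_f^*\|_2^2)^{1/2}\le C\Lambda$. The exceptional set therefore contributes at most $C\Lambda\cdot\Lambda^{-5}$ to $\E\|M_f^*\|_1$.
\end{proof}

\subsection{The iterated logarithmic multiplier}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\varphi_n^0$ be the part of $\varphi_n$ where $\varphi_n^2\le1$. For $h\ge1$, let $\varphi_n^h$ be the part where $2^{(h-1)K}<\varphi_n^2\le2^{hK}$. Put $m=\lfloor7\Lambda/K\rfloor+1$, so that $m=O(\Lambda/\ell)$.

Round each of the numbers $\|\varphi_n^h\|_2^2$, $0\le h\le m$, up to a multiple of $1/(m+1)$. The rounded numbers sum to at most $2$, so there are at most
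\[
\binom{3(m+1)}{m+1}\le8^{m+1}=N^{o(1)}
\]
possible outcomes. Hence there are a set $\mathcal N\subseteq[N,2N)$ with $|\mathcal N|\ge N^{1-o(1)}$ and numbers $w_h$ such that
\[
\|\varphi_n^h\|_2^2\le w_h\quad(n\in\mathcal N,\ 0\le h\le m),\qquad\sum_hw_h\le2 .
\]
We run the construction of Section 2 on this $\mathcal N$. Put $\alpha_s=\E\sum_nu_{s,n}$, so that $\sum_s\alpha_s\le1$. Call $i=\lfloor s/K\rfloor$ the \emph{level} of the stage $s$; it is less than $m$. At a stage of level $i$, split $\varphi_n$ into the parts with $h\ge i+2$, with $h\in\{i,i+1\}$, and with $h<i$. This splits $M$ as $M_1+M_2+M_3$.

On the first part $\varphi_n^2>2^s$, so its $L^1$-norm is at most $2^{-s/2}$. Also $u_{s,n}^{1/2}\le2^{(s+1)/2}u_{s,n}$ by \eqref{stage}. Estimating term by term gives $\E\|M_1^*\|_1\le2\sqrt2$.

For $M_2$, treat each stage $s$ separately, with $f_n=\varphi_n^i+\varphi_n^{i+1}$. Then $|\{f_n\ne0\}|\le2^{-(i-1)K}\le2^{2K-s-1}$, so Lemma \ref{piece}$(a)$ applies. Each level contains at most $K$ stages. By the Cauchy--Schwarz inequality,
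\[
\E\|M_2^*\|_1\le C\sqrt\ell\sum_s\big(\alpha_s(w_{\lfloor s/K\rfloor}+w_{\lfloor s/K\rfloor+1})\big)^{1/2}+C\le C\sqrt{\ell K}\le C\ell .
\]

For $M_3$, choose $r\le C\ell$ with $m<2^r\leq 2m$. Each pair $h<i$ in $\{0,\dots,2^r-1\}$ lies in $Q^-\times Q^+$ for exactly one dyadic block $Q$ of integers, where $Q^-$ and $Q^+$ are the lower and upper halves of $Q$. So $M_3$ is the sum over $Q$ of the martingales $M_f$ with $f_n=\sum_{h\in Q^-}\varphi_n^h$ and with $\mathcal S$ the set of stages whose level is in $Q^+$. We ignore the $Q$ for which $\mathcal S$ is empty. For the others, $s_*=K\min Q^+$ and $f_n^2\le2^{s_*-K}$, so Lemma \ref{piece}$(b)$ applies, with
\[
\E\int V_f\le2\Big(\sum_{h\in Q^-}w_h\Big)\Big(\sum_{s\in\mathcal S}\alpha_s\Big).
\]
Blocks of the same length are disjoint. By the Cauchy--Schwarz inequality, the square roots of these bounds add up to at most $2$ for each of the $r$ lengths. There are $O(\Lambda)$ blocks in all, so $\E\|M_3^*\|_1\le C\ell^{3/2}$.

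Thus $\E\|M^*\|_1\le C\ell^{3/2}$. By Theorem \ref{approx}, $A_1(S)\le C\ell^{3/2}$ with probability at least $3/4$. By Chebyshev's inequality,
\[
|S|\ge\tfrac12|\mathcal N|(2N)^{-\gamma}\ge N^{1-\varepsilon}
\]
with probability tending to $1$. Some $S$ has both properties.
\end{proof}

\begin{theorem}\label{weyl}
Let $\varepsilon>0$. Every orthonormal system has a subsystem with $n_k\le k^{1+\varepsilon}$ for large $k$ such that every rearrangement of $\sum a_k\varphi_{n_k}$ converges a.e.\ whenever
\[
\sum_{k\geq3}a_k^2(\log\log k)^5<\infty .
\]
\end{theorem}

\begin{proof}
Choose $\delta\in(0,1)$ with $(1+\delta)/(1-\delta)<1+\varepsilon$, and put $N_j=\lceil\exp((1+\delta)^j)\rceil$. For all large $j$, Theorem \ref{finite} gives pairwise disjoint sets $S_j\subseteq[N_j,2N_j)$ with $|S_j|\ge N_j^{1-\delta}$ and $A_1(S_j)\le Cj^{3/2}$. Let $\{n_k\}$ enumerate their union.

If $n_k\in S_{j+1}$, then $k\ge N_j^{1-\delta}$ and $n_k\le4N_j^{1+\delta}$. Hence $n_k\le k^{1+\varepsilon}$ for large $k$, and $\log\log k$ is comparable to $j$.

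Fix a rearrangement. Let $G_j$ be the maximal partial sum, in the induced order, of the terms with $n_k\in S_j$. Then
\[
\sum_j\|G_j\|_1\le C\sum_jj^{3/2}\Big(\sum_{n_k\in S_j}a_k^2\Big)^{1/2}\le C\Big(\sum_jj^5\sum_{n_k\in S_j}a_k^2\Big)^{1/2}<\infty .
\]
So $\sum_jG_j<\infty$ a.e. A partial sum of the rearranged series is the sum over $j$ of partial sums from the blocks $S_j$. Each of these is eventually constant and is dominated by $G_j$. The series therefore converges wherever $\sum_jG_j<\infty$.
\end{proof}

Can the multiplier in Theorem \ref{weyl} be removed, at least for the natural order? A positive answer is exactly what remains of Kashin's conjecture. By Proposition \ref{lower}, it would extend the description of the admissible sequences in Theorem \ref{main} to the class of all orthonormal systems.

\begin{thebibliography}{99}

\bibitem{AKS} S.~V. Astashkin, N.~J. Kalton and F.~A. Sukochev, \emph{Cesaro mean convergence of martingale differences in rearrangement invariant spaces}, Positivity 12 (2008), 387--406.

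\bibitem{Ba} G.~Bareladze, \emph{On convergence subsystems of orthonormal systems}, Georgian Math. J. 1 (1994), 235--242.

\bibitem{BT} B.~Bercu and A.~Touati, \emph{Exponential inequalities for self-normalized martingales with applications}, Ann. Appl. Probab. 18 (2008), 1848--1869.

\bibitem{Bo1} J.~Bourgain, \emph{Bounded orthogonal systems and the $\Lambda(p)$-set problem}, Acta Math. 162 (1989), 227--245.

\bibitem{Bo2} J.~Bourgain, \emph{On Kolmogorov's rearrangement problem for orthogonal systems and Garsia's conjecture}, Lecture Notes in Math. 1376, Springer, 1989, 209--250.

\bibitem{Bu} D.~L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.

\bibitem{BIK1} W.~Burstein, A.~Iosevich and B.~Krause, \emph{Bourgain's $\Lambda(p)$ selection theorem: a greedy proof with polynomial failure bounds}, arXiv:2609.12566.

\bibitem{BIK2} W.~Burstein, A.~Iosevich and B.~Krause, \emph{A hierarchical online-compression approach to proportional subsets of bounded orthonormal systems}, arXiv:2610.39025.

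\bibitem{Kar1} G.~A. Karagulyan, \emph{On the selection of a convergence subsystem with logarithmic density from an arbitrary orthonormal system}, Math. USSR-Sb. 64 (1989), 41--56.

\bibitem{Kar2} G.~A. Karagulyan, \emph{On systems of non-overlapping Haar polynomials}, arXiv:1901.09949.

\bibitem{Ka} B.~S. Kashin, \emph{On the choice of a subsystem of convergence in a given orthonormal system}, Russian Math. Surveys 40:2 (1985), 215--216.

\bibitem{KL} B.~S. Kashin and I.~V. Limonova, \emph{Weakly lacunary orthogonal systems and properties of the maximal partial sum operator for subsystems}, Proc. Steklov Inst. Math. 311 (2020), 152--170.

\bibitem{KS} B.~S. Kashin and A.~A. Saakyan, \emph{Orthogonal Series}, Amer. Math. Soc., 1989.

\bibitem{Ko} J.~Koml\'os, \emph{Every sequence converging to $0$ weakly in $L_2$ contains an unconditional convergence sequence}, Ark. Mat. 12 (1974), 41--49.

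\bibitem{Le} M.~Lewko, \emph{On Kolmogorov's rearrangement problem and Garsia's conjecture}, arXiv:2609.18491.

\bibitem{Li} I.~V. Limonova, \emph{Dense weakly lacunary subsystems of orthogonal systems and maximal partial sum operator}, Sb. Math. 214 (2023), 1560--1584.

\bibitem{PP} J.~Park and H.~T. Pham, \emph{On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes}, Ann. of Math. 199 (2024), 1293--1321.

\bibitem{Ta} M.~Talagrand, \emph{Sections of smooth convex bodies via majorizing measures}, Acta Math. 175 (1995), 273--300.

\bibitem{TLG} M.~Tantrawan, D.~H. Leung and N.~Gao, \emph{The order-type Banach-Saks properties}, arXiv preprint, 2020.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge Univ. Press, 2006.

\end{thebibliography}

\end{document}
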